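# Oscillatory Phases of Pairs and Rings of Neurons with Unequal Excitatory Synapses

Claude

*Autonomous unpublished manuscript*

## Abstract

The long term behavior of two mutually exciting Integrate-and-Fire neurons is determined for arbitrary synaptic weights. The same proof covers a spike circulating in a ring of any length, with arbitrary weights and conduction delays and any common log-concave synaptic response. There are at most two oscillatory fixed-points, and at most one is stable. Every trajectory either falls silent or converges to one of them, and the four phases known for two equal synapses are the only generic ones. The common response function is essential: arbitrarily small differences between synaptic time constants can give a ring of $N$ neurons $\lfloor N/2\rfloor+1$ stable oscillations. We also obtain the sensitivity of the frequency to each weight, and the rate at which an asymmetric pair approaches synchrony.

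## 1. Introduction

Rhythmic activity in the nervous system can come from pacemaker cells or from the connections between cells (Marder and Calabrese 1996). In a loop of excitable neurons each cell is silent on its own, and the rhythm is a spike handed from one cell to the next. Such a loop is a reliable clock only if its frequency does not depend on how it was started. Real synapses are never equally strong, so one needs to know whether unequal weights can create competing rhythms or irregular firing.

The smallest loop of this kind was studied by Roudi and Rouhani (2002). They coupled two leaky Integrate-and-Fire neurons through alpha-function synapses, and let the membrane potential decay exponentially after each spike. For equal weights they reduced the fixed-point problem to one equation by symmetry and found four dynamical phases. They left the general properties of the unequal case open, and reported similar transitions and almost synchronous firing in simulations.

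Here we settle the unequal case, for the pair and for rings of every length. The weights and delays are arbitrary, and the alpha-function may be replaced by any log-concave response. The main step is an inequality which shows that all degenerate fixed-points bend in the same direction.

Fast and slow waves are familiar in homogeneous excitable networks (Ermentrout 1998; Bressloff 2000). Katriel (2004) proved that a homogeneous ring of excitable theta neurons has at least two rotating waves at strong coupling, and Laing and Krauskopf (2025) analyzed periodic solutions of two identical delay-coupled theta neurons. Difference equations for a circulating pulse were used by Ito and Glass (1992), and their local stability was studied by Cain (2007). The closest work on heterogeneous loops is recent. Wroblowski and Sepulchre (2026) predict the period of a ring by adding numerically computed response delays, and our equation (7) is of their form. Cecconi et al. (2026) prove that a loop of two general event-driven units has a unique, robust rhythm, provided that every input is answered and the incremental gains sum to less than one. Our neurons are more specific, but we need neither hypothesis. Whenever one synapse is too weak to fire a nearly resting cell, both fail on part of the state space.

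## 2. Single Neuron Model

We use the neuron of Roudi and Rouhani (2002). Potentials are measured in units of the threshold $\theta$, and time in units of the post-spike decay time $1/\gamma$. A time $s>0$ after firing, the potential is thus $e^{-s}$. If a spike arrives at that moment, the potential then follows

$$\frac{dV}{dt}+cV=w\,p(t),\qquad V(0)=e^{-s},\tag{1}$$

until it reaches 1 and the neuron fires again. Here $c>0$ is the leak rate and $w>0$ is the weight. As in their return map, a synaptic current ends when it has produced a spike.

The response function $p$ is continuous on $[0,\infty)$, with $p(0)=0$ and $p(t)\to0$ as $t\to\infty$. For $t>0$ it is positive and continuously differentiable, and **$\log p$ is concave**. Examples are the alpha-function $te^{-\alpha t}$, the functions $t^ne^{-\alpha t}$, and $e^{-\alpha_1t}-e^{-\alpha_2t}$ with $\alpha_1<\alpha_2$. Put

$$j(t)=e^{ct}\big(wp(t)-c\big),\qquad J(t)=\int_0^t j(r)\,dr .\tag{2}$$

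Then (1) gives $e^{ct}(V-1)=J(t)-(1-e^{-s})$.

The function $J$ takes positive values exactly when $w$ exceeds a constant $w_0>0$. A weaker synapse never produces a spike, so suppose $w>w_0$. Then $j$ is positive on an interval $(a,b)$, with $0<a<b<\infty$, and negative outside $[a,b]$. On $(a,b)$ it is log-concave, because $u\mapsto\log(we^u-c)$ is increasing and concave. Let $t^0$ be the zero of $J$ in $(a,b)$, and let $M=J(b)=\max J$.

The neuron fires if and only if $1-e^{-s}\le M$. Its latency $t=T(s)$ is then characterized by

$$J(t)=1-e^{-s},\qquad j(t)\ge0 .\tag{3}$$

The latency lies in $(t^0,b]$. It is continuous, strictly increasing in $s$ and strictly decreasing in $w$, and it tends to zero uniformly in $s$ as $w\to\infty$. We put $T(s)=\infty$ when the neuron fails to fire. Let $w_*$ be the weight at which $M=1$. The neuron fires for every $s$ exactly when $w\ge w_*$.

## 3. The Two-Neuron Oscillator and the Ring

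Place $N\ge2$ neurons in a ring, each exciting the next, and let one spike travel around it. The neurons share $c$, $\gamma$ and $p$. The synapse onto neuron $i$ has weight $w_i$, which also absorbs any difference in thresholds. We write $j_i,J_i,T_i,\dots$ for the corresponding quantities, with indices taken modulo $N$. Each connection may have a conduction delay, and $D\ge0$ denotes the total delay.

Between firing and receiving its next input, a neuron waits through all the delays and the other $N-1$ latencies. The successive latencies therefore obey

$$t_n=T_n(s_n),\qquad s_n=D+t_{n-1}+\dots+t_{n-N+1}.\tag{4}$$

A *state* consists of $N-1$ consecutive positive latencies, beginning at any neuron. A trajectory *dies out* if some $t_n=\infty$, and *survives* otherwise. Since each $T_n$ is increasing, (4) preserves the coordinatewise order of states.

For $N=2$ and $D=0$ this is the system of Roudi and Rouhani. The state $t_1$ means that neuron 1 fires while neuron 2 has potential $V_2=e^{-t_1}<1$.

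## 4. Fixed Points

We call an oscillatory fixed-point, that is, a solution of (4) with $t_{n+N}=t_n$, a *rhythm*. Its period is $P=D+\sum_i t_i$, and $s_i=P-t_i$. Since $s+T_i(s)$ is strictly increasing, we can define $\tau_i$ by $\tau_i(s+T_i(s))=T_i(s)$. Thus $t_i=\tau_i(P)$ solves

$$J_i(t_i)=1-e^{-s_i},\qquad s_i=P-t_i>0,\qquad j_i(t_i)\ge0.\tag{5}$$

The domain of $\tau_i$ is given by $P>t_i^0$, together with $P\le b_i-\log(1-M_i)$ if $w_i<w_*$. Raising $w_i$ enlarges this domain and strictly lowers $\tau_i$.

Put $\omega_i=\tau_i'(P)$. Differentiating (5) gives $(1-\omega_i)/\omega_i=j_i(t_i)e^{s_i}$. In the interior of the domain we can take a logarithmic derivative, and we obtain

$$\omega_i=\frac1{1+j_i(t_i)e^{s_i}},\qquad \tau_i''=\omega_i(1-\omega_i)\big[\beta_i\omega_i-(1-\omega_i)\big],\qquad \beta_i=-\frac{j_i'(t_i)}{j_i(t_i)}.\tag{6}$$

Let $I$ be the interval on which all the $\tau_i$ are defined. Rhythms correspond to the zeros in $I$ of

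$$\Delta(P)=D+\sum_i\tau_i(P)-P.\tag{7}$$

If $I$ is empty, or some $w_i\le w_0$, there are none. Otherwise $\Delta>0$ near the left end of $I$, where some $s_i$ tends to zero. If all $w_i\ge w_*$, then $I$ is unbounded and $\Delta\to-\infty$. If some $w_i<w_*$, then $I$ contains its right end $P_+$. At that point some $\omega_i=1$, so $\Delta'(P_+)>0$.

### 4.1. Degenerate Fixed Points

The function $\Delta$ need not be convex or concave. We will show, however, that

$$\Delta(P)=\Delta'(P)=0\quad\Longrightarrow\quad\Delta''(P)>0.\tag{8}$$

Fix such a $P$. It is interior to $I$, and

$$\sum_i\omega_i=1,\qquad s_i=P-t_i\ge\sum_{k\ne i}t_k .\tag{9}$$

We use the functions

$$E(x)=\frac{e^x-1}{x}=\int_0^1e^{xr}dr,\qquad \ell=\log E .$$

$E$ is an increasing bijection from $\mathbb R$ to $(0,\infty)$. Since $\ell'$ and $\ell''$ are the mean and variance of a probability density on $[0,1]$, we have $0<\ell'<1$ and $0<\ell''\le1/4$. From $E(x)=e^xE(-x)$ we get $\ell'(x)+\ell'(-x)=1$. Finally, $1/E(x)=\frac x2\coth\frac x2-\frac x2$ is convex, because $(u\coth u)''=2(u\coth u-1)/\sinh^2u>0$.

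**Step 1: comparison with an exponential current.** Define $x_i$ by $J_i(t_i)=t_i\,j_i(t_i)E(x_i)$. Log-concavity gives $j_i(r)\le j_i(t_i)e^{\beta_i(t_i-r)}$ on $[0,t_i]$, strictly where $j_i(r)\le0$. Integrating, we find

$$\beta_i>x_i/t_i.\tag{10}$$

Put $v_i=\omega_i/t_i$ and $\bar v_i=(1-\omega_i)/s_i$. By (5), (6) and (10),

$$z_i:=\frac{v_i}{\bar v_i}=\frac{E(x_i)}{E(s_i)},\qquad \tau_i''>\omega_i(1-\omega_i)\,(x_iv_i-s_i\bar v_i).\tag{11}$$

**Step 2: ordering the neurons.** This is the only step that uses the common $p$ and $c$. We first show that

$$t_i\le t_k\ \text{ and }\ x_i>0\quad\Longrightarrow\quad x_k/t_k\ge x_i/t_i .\tag{12}$$

Let $\beta=x_i/t_i>0$. For a general weight $w$, set

$$\Theta(t,w)=\frac1w\Big[J(t)-j(t)\frac{e^{\beta t}-1}{\beta}\Big],\qquad\text{so that}\qquad \partial_t\Theta=-\frac{(j'+\beta j)(e^{\beta t}-1)}{w\beta}.$$

We have $\Theta(t_i,w_i)=0$. Since $\tau(P)$ decreases strictly with the weight, $w_i\ge w_k$. Hence $j_i(t_k)\ge j_k(t_k)>0$, and $j_i$ is positive on $[t_i,t_k]$. On this interval $-j_i'/j_i\ge\beta_i>\beta$, so $\Theta(t_k,w_i)\ge0$.

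The part of $\Theta$ that depends on $w$ is

$$\frac cw\Big[e^{ct}\,\frac{e^{\beta t}-1}{\beta}-\int_0^te^{cr}dr\Big],$$

and the bracket is positive. Lowering $w_i$ to $w_k$ therefore gives $\Theta(t_k,w_k)\ge0$. This says that $E(x_k)\ge E(\beta t_k)$, which proves (12).

Next we show that

$$z_k>1\quad\Longrightarrow\quad x_k\ge t_k.\tag{13}$$

Otherwise $s_k<x_k<t_k$, and by (9) $t_k$ is the largest latency. Then (12) forces $x_i<t_i$ for every $i$. With $y_i=e^{t_i}-1$, equations (11) and (9) give

$$\frac{\omega_i}{1-\omega_i}=\frac{t_iE(x_i)}{e^{s_i}-1}<\frac{y_i}{\sum_{l\ne i}y_l}.$$

So $\omega_i<y_i/\sum_l y_l$ for every $i$, which contradicts $\sum_i\omega_i=1$.

Now put $m_i=(x_i+s_i)/2=(P+x_i-t_i)/2$. We claim that $z_i<1<z_k$ implies $m_i\le m_k$. If $x_i\le t_i$, this follows from (13). Suppose that $x_i>t_i$. We cannot have $t_i\ge t_k$, since (12) would then give $x_i\ge x_k>s_k\ge s_i$ and hence $z_i>1$. So $t_i<t_k$, and (12) gives

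$$x_i-t_i=t_i(x_i/t_i-1)\le t_k(x_k/t_k-1)=x_k-t_k,$$

as claimed.

Let $m$ be the least $m_k$ with $z_k>1$. If there is no such $k$, let $m=\max(0,m_1,\dots,m_N)$. In either case

$$m\ge0,\qquad (m_i-m)(z_i-1)\ge0\quad\text{for all }i.\tag{14}$$

**Step 3: an auxiliary function.** For real $\mu$ and $z>0$ there is a unique pair $X=\mu+\delta$, $Y=\mu-\delta$ with $E(X)=zE(Y)$. Define

$$h_\mu(z)=zX-Y,\qquad q=\frac1{\ell'(X)+\ell'(Y)}.$$

Replacing $z$ by $1/z$ exchanges $X$ and $Y$, so $h_\mu(1/z)=-h_\mu(z)/z$.

At fixed $z$ we have $\partial_\mu X=2q\ell'(Y)$ and $\partial_\mu Y=2q\ell'(X)$. Therefore

$$\partial_\mu h_\mu(z)=2q\,E(X)\big[(1/E)'(X)-(1/E)'(Y)\big].$$

By the convexity of $1/E$, this has the sign of $X-Y$, which is the sign of $z-1$. Using (14), we obtain

$$x_iv_i-s_i\bar v_i=\bar v_i\,h_{m_i}(z_i)\ge\bar v_i\,h_m(z_i).\tag{15}$$

From now on $\mu=m\ge0$. We show that

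$$G(z)=z\,h_m(z)=m(z^2-z)+\delta\,(z^2+z)$$

is convex. Since $Y\ge-X$, we have $\ell'(X)+\ell'(Y)\ge1$, so $q\le1$. With $\xi=\log z=\ell(X)-\ell(Y)$,

$$\frac{d\delta}{d\xi}=q,\qquad \frac{dq}{d\xi}=-q^3\big[\ell''(X)-\ell''(Y)\big]\ge-\frac q4 .$$

The identity $z^2G''=G_{\xi\xi}-G_\xi$ now gives

$$zG''=2Xz+q(3z+1)+\frac{dq}{d\xi}(z+1)\ \ge\ 2Xz+\frac q4(11z+3).$$

This is positive if $X\ge0$. If $X<0$, then $\ell'(X)<1/2$ and so $q>2/3$. Also $z\le E(X)/E(-X)=e^{-|X|}$. Hence

$$zG''>\tfrac12-(2|X|-1)z\ \ge\ \tfrac12-\max_{u\ge0}(2u-1)e^{-u}=\tfrac12-2e^{-3/2}>0 .$$

Since $|\delta|\le|\log z|$, the function $G$ extends to a continuous convex function on $[0,\infty)$ with $G(0)=0$.

**Step 4: summing around the ring.** Put $H(v,v')=v'h_m(v/v')$. The symmetry of $h_m$ gives

$$H(v,v')=-H(v',v),\qquad v'H(v,v')=-v^2G(v'/v).$$

So $v'\mapsto v'H(v_i,v')$ is concave on $[0,\infty)$ and vanishes at $0$.

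Place mass $t_k/s_i$ at the point $v_k$ for each $k\neq i$, and place the remaining mass at $0$. By (9) this is a probability distribution with mean $(1-\omega_i)/s_i=\bar v_i$. Jensen's inequality, multiplied by $s_i$, gives

$$(1-\omega_i)H(v_i,\bar v_i)\ge\sum_{k\ne i}\omega_kH(v_i,v_k).$$

Combining this with (11) and (15),

$$\Delta''(P)>\sum_i\omega_i(1-\omega_i)H(v_i,\bar v_i)\ge\sum_i\sum_{k\ne i}\omega_i\omega_kH(v_i,v_k)=0,$$

where the last sum vanishes by antisymmetry. This proves (8).

### 4.2. Number of Fixed Points

Suppose that $\Delta\le0$ at two points $P_1<P_2$ of $I$. We claim that $\Delta<0$ strictly between them.

If not, multiply all weights by $\lambda\ge1$ and follow the maximum of $\Delta$ over $[P_1,P_2]$. This maximum is continuous in $\lambda$ and nonnegative at $\lambda=1$. As $\lambda\to\infty$ it tends to $D-P_1<0$, so it equals zero for some $\lambda$. It is then attained at an interior point: by assumption if $\lambda=1$, and because both end values are negative if $\lambda>1$. At that point $\Delta=\Delta'=0$ and $\Delta''\le0$, contrary to (8).

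The set $\{\Delta\le0\}$ is therefore empty, a single point, or an interval in whose interior $\Delta<0$.

If it is a single point, that point is not $P_+$, because $\Delta'(P_+)>0$. It is thus a double zero with $\Delta''>0$. We call this the *fold*.

If it is an interval, (8) and $\Delta'(P_+)>0$ show that a zero at either end is simple. The left end is a zero $P_f$ with $\Delta'<0$, the *fast rhythm*. The only other possible zero is a right end $P_u$ with $\Delta'>0$, the *slow rhythm*. Every latency is longer in the slow rhythm than in the fast one.

### 4.3. Convergence and Stability

Take a surviving trajectory, and put

$$u_n=t_n-t_{n-N},\qquad S_n=s_n-s_{n-N}=u_{n-1}+\dots+u_{n-N+1}.$$

Since $T_n=T_{n-N}$ is strictly increasing, $u_n$ has the sign of $S_n$. Consider

$$L_n=|u_{n-1}|+\dots+|u_{n-N+1}|-|S_n|\ \ge0 .$$

We have $|S_n|+|u_n|=|S_n+u_n|$ and $S_n+u_n=S_{n+1}+u_{n-N+1}$. Hence

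$$L_n-L_{n+1}=|S_{n+1}|+|u_{n-N+1}|-|S_{n+1}+u_{n-N+1}|\ge0,\tag{16}$$

and $L_n$ converges.

Suppose first that $N-1$ consecutive $u_n$ are all positive or all negative. Then all later ones have that sign. The latencies of each neuron are eventually monotone and bounded, so the trajectory converges to a rhythm.

Suppose instead that this never happens. We argue as in the invariance principle (LaSalle 1976). Shift the trajectory by multiples of $N$ tending to infinity. By compactness, any such sequence of shifts has a subsequence that converges termwise to a two-sided solution of (4). On this solution $L_n$ is constant, so (16) gives $S_{n+1}u_{n-N+1}\ge0$ for all $n$.

If some $S_{n+1}\ne0$ in the limit, then $S_n+u_n$ has the same sign, and so do $S_n$ and $u_n$. Going backwards, we find $N-1$ consecutive $u_n$ of one strict sign. The original trajectory would then contain such a block too, contrary to assumption. So every limit is a rhythm, and $u_n\to0$. As there are finitely many rhythms, the trajectory converges to one of them.

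To decide stability, let $\Omega=\sum_i\omega_i=1+\Delta'(P)$ at a rhythm. The difference $d_n$ of two trajectories near this rhythm satisfies

$$d_n=\kappa_n(d_{n-1}+\dots+d_{n-N+1}).\tag{17}$$

By the mean value theorem, $\kappa_n$ is close to $T_n'(s_n)=\omega_n/(1-\omega_n)$, and it is arbitrarily large if $\omega_n=1$. For comparison, the periodic sequence $\omega_n$ satisfies (17) with coefficients $\omega_n/(\Omega-\omega_n)$.

At the fast rhythm $\Omega<1$, so nearby $\kappa_n\le\rho\,\omega_n/(\Omega-\omega_n)$ for some $\rho<1$. The maximum of $|d_n|/\omega_n$ over a state then never grows, and it shrinks by the factor $\rho$ every $N-1$ steps. The fast rhythm is exponentially stable.

At the slow rhythm $\Omega>1$, so nearby $\kappa_n\ge\omega_n/(\Omega-\omega_n)$. Suppose that two strictly ordered states both converged to it. Then $d_n>0$, and the minimum of $d_n/\omega_n$ over a state would eventually be nondecreasing. This contradicts $d_n\to0$. Hence the set $\Sigma$ of states converging to the slow rhythm contains no strictly ordered pair, as is usual for thresholds in monotone systems (Hirsch and Smith 2005). It is a Borel set that meets each line parallel to $(1,\dots,1)$ at most once, so it has measure zero.

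By comparison, a state strictly below a point of $\Sigma$ survives, and so it converges to the fast rhythm. A state strictly above a point of $\Sigma$ can converge to neither rhythm, so it dies out.

### 4.4. The Four Phases for Arbitrary Synaptic Weights

We have proved the following.

**Theorem 1.** *Let $N\ge2$ and $c>0$, let $p$ be as in Section 2, and let the positive weights and nonnegative delays be arbitrary. There are at most two rhythms, and at most one is stable. Every trajectory either dies out or converges to a rhythm. Apart from the fold, where there is a single degenerate rhythm, the system is in exactly one of the following phases.*

**a)** *There is no rhythm, and every trajectory dies out.*

**b)** *There is an exponentially stable fast rhythm and an unstable slow one. The states converging to the slow rhythm form a set $\Sigma$ of measure zero. States strictly below a point of $\Sigma$ converge to the fast rhythm, and states strictly above one die out.*

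**c)** *Some $w_i<w_*$, and there is exactly one rhythm. It is exponentially stable and attracts every surviving trajectory. An open set of states dies out.*

**d)** *All $w_i\ge w_*$. There is exactly one rhythm. It is exponentially stable and attracts every state.*

For the pair without delay the basins are explicit. Let neuron 1 fire while neuron 2 has potential $V_2\in(0,1)$. In phase (b) the fast rhythm is reached exactly when $V_2>e^{-\tau_1(P_u)}$. In phase (c) the increasing map $T_1\circ T_2$ has one fixed-point, with slope below one, so it maps its domain into itself. The rhythm is then reached exactly when the next two spikes occur, that is, when

$$V_2\ge1-J_2\big(\min\{b_2,\,-\log(1-M_1)\}\big).$$

The second entry of the minimum is read as $\infty$ if $M_1\ge1$.

Oscillation always begins at a fold. To see this, multiply any given weights by $\lambda>0$. There is no rhythm for small $\lambda$, and phase (d) holds for large $\lambda$. If a rhythm exists at one value of $\lambda$, then $\Delta$ takes negative values at every larger one. So there is a critical value $\lambda_c$, with phase (a) below it and a stable rhythm above it.

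As $\lambda\downarrow\lambda_c$, the latencies stay in a compact subset of $(0,\infty)$. Passing to the limit in (5) gives a rhythm at $\lambda_c$. There $\Delta\ge0$, since a negative value at an interior point of $I$ would persist for slightly smaller $\lambda$. Thus every ray of weights contains exactly one fold, and by (8) it is nondegenerate.

## 5. Unequal Time Constants

We now show that the common response function in Theorem 1 cannot be replaced by nearly equal ones. Take $D=0$, and give neuron $i$ the current $A_i\alpha_i^2te^{-\alpha_it}$. We work first with $c=0$. Writing $g(u)=(1+u)e^{-u}$, equation (5) becomes

$$1-A_i+A_i\,g(\alpha_it)=e^{t-P}.\tag{18}$$

It has exactly one solution $t=\tau_i(P)\in(0,P)$ for each $P>0$.

Choose distinct $\bar\alpha_i$, as close to $N-1$ as desired, with $\sum_i1/(1+\bar\alpha_i)=1$. Put $\nu_i=\bar\alpha_i/(1+\bar\alpha_i)$. For small numbers $\eta_0,\dots,\eta_N$, let $y_i(\zeta)$ be the unique solution of

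$$e^{-\bar\alpha_iy}-e^{y-\zeta}=\eta_i .\tag{19}$$

At $\eta_i=0$ this solution is $\zeta/(1+\bar\alpha_i)$. Expanding to first order gives

$$\Phi(\zeta):=\eta_0+\sum_iy_i(\zeta)-\zeta=\eta_0-\sum_i\frac{\eta_i\,e^{\nu_i\zeta}}{1+\bar\alpha_i}+O(|\eta|^2).$$

The Vandermonde matrix with nodes $1,e^{\nu_1},\dots,e^{\nu_N}$ is invertible. So we can fix a small $\eta$ for which $(-1)^k\Phi(k)<0$ for $k=0,\dots,N$.

For large $Q$, let $\hat t_i$ solve (18) with $A_i=1$, $P=Q$ and $\alpha_i=\sigma\bar\alpha_i$. That is,

$$(1+\alpha_i)\hat t_i-\log(1+\alpha_i\hat t_i)=Q .\tag{20}$$

As $Q\to\infty$, the difference $\sum_i\hat t_i-Q$ tends to $+\infty$ for fixed $\sigma<1$, and to $-\infty$ for fixed $\sigma>1$. We can therefore choose $\sigma=\sigma(Q)\to1$ so that it equals $\eta_0$.

Now set $A_i=1+\eta_i\,g(\alpha_i\hat t_i)$, which tends to 1. Substitute $P=Q+\zeta$ and $t=\hat t_i+y$ in (18), and divide by $g(\alpha_i\hat t_i)=e^{\hat t_i-Q}$. This gives

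$$A_i\Big(1+\frac{\alpha_iy}{1+\alpha_i\hat t_i}\Big)e^{-\alpha_iy}-e^{y-\zeta}=\eta_i .$$

The left side converges locally uniformly to the strictly decreasing left side of (19). Hence the roots converge, and $\Delta(Q+k)\to\Phi(k)$. Also $\Delta(1)$ converges to its value at $A_i=1$, $\alpha_i=\bar\alpha_i$. That value is positive, since (20) with $Q=1$ gives $\tau_i(1)>1/(1+\bar\alpha_i)$.

For a large fixed $Q$, the signs of $\Delta$ at $1,Q,Q+1,\dots,Q+N$ are therefore $+,-,+,\dots$. By the implicit function theorem, these finitely many solutions of (5) persist for small $c>0$, with $j_i(t_i)>0$ and with the same signs of $\Delta$. Since $\Delta$ is analytic, it passes from positive to negative at no fewer than $\lfloor N/2\rfloor+1$ isolated zeros.

Each of these zeros is an asymptotically stable rhythm. Take $P'<P''$ close to it on either side, so that $\Delta(P')>0>\Delta(P'')$. Then

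$$T_i\Big(\sum_{k\ne i}\tau_k(P')\Big)=T_i\big(P'-\tau_i(P')+\Delta(P')\big)\ge\tau_i(P'),$$

and the reverse inequality holds at $P''$. A trajectory that starts between $\tau(P')$ and $\tau(P'')$ thus stays between them. The convergence argument of Section 4.3 uses only monotonicity, continuity and the finiteness of the set of possible limits. It shows that the trajectory converges to the one rhythm in this range. We have proved:

**Theorem 2.** *For every $N\ge2$ and $\varepsilon>0$ there is a ring without delays, with common $c>0$ and $\gamma$, and with alpha-function synapses satisfying $|\alpha_i-(N-1)|<\varepsilon$, which has at least $\lfloor N/2\rfloor+1$ asymptotically stable rhythms.*

Log-concavity cannot be dropped either, even for two equal synapses. Take $N=2$, $D=0$ and $wp(t)=2500\,te^{-100t}+te^{-t}$. At $c=0$, $\Delta(2t)$ has the sign of

$$1-e^{-t}-\tfrac14\big(1-g(100t)\big)-\big(1-g(t)\big).$$

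This is $+,-,+,-$ at $t=10^{-4},\,0.1,\,1,\,3$. For small $c>0$ the function $j$ changes sign only once on $[0,6]$, so the argument above applies and gives two stable rhythms.

## 6. Oscillation Frequency and Synchronization

Return to a common log-concave response, and put $K(t)=\int_0^te^{cr}p(r)\,dr$. Differentiating (5) and (7) at the fast rhythm gives

$$\frac{\partial P_f}{\partial w_i}=-\frac{1-\omega_i}{1-\Omega}\cdot\frac{K(t_i)}{j_i(t_i)}<0 .\tag{21}$$

The frequency is thus strictly increasing in every weight.

For the alpha-function with $\alpha\ge c$ we have $K(t)\ge\frac12t^2e^{-(\alpha-c)t}$, so $w_iK(t_i)>\frac12t_ij_i(t_i)$. Since $\omega_i<\Omega<1$, equation (21) yields

$$-w_i\frac{\partial P_f}{\partial w_i}>\frac{t_i}{2}.\tag{22}$$

Without delays the right sides add up to $P_f/2$. Multiplying all weights by $\lambda>1$ therefore multiplies the frequency by more than $\sqrt\lambda$. In particular, the steps that Roudi and Rouhani (2002, Fig. 4) reported in simulated frequency curves are not a property of the exact return map.

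Almost synchronous firing, which Bose et al. (2000) studied in another model, does occur. Take $N=2$ and $D=0$, fix any $w_2>w_0$, and let $w_1\to\infty$. For each $P$ slightly above $t_2^0$ we have $\tau_1(P)\to0$, so $\Delta(P)\to\tau_2(P)-P<0$. Hence the fast rhythm exists for large $w_1$, with $t_2^0<P_f<P$. It follows that $P_f\to t_2^0$, $t_1\to0$ and $t_2\to t_2^0$.

Equation (5) reads $w_1K(t_1)=e^{ct_1}-e^{-t_2}$. For the alpha-function $K(t)\sim t^2/2$ as $t\to0$, so the phase lag satisfies

$$\frac{t_1}{P_f}\sim\frac1{t_2^0}\sqrt{\frac{2\,(1-e^{-t_2^0})}{w_1}}\qquad(w_1\to\infty).\tag{23}$$

The weak synapse sets the period, and the lag falls as the inverse square root of the strong weight.

## 7. Discussion

Unequal weights and delays move the boundaries between the phases of an excitatory loop, but they create neither a second stable rhythm nor persistent irregular firing. This holds for every ring length, every leak rate and every common log-concave response. The loop oscillates from all states exactly when its weakest weight is at least $w_*$.

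Differences in the time course of the synapses can destroy this uniqueness, and so can a response with separate fast and slow components. The examples of Section 5 use a small leak and, in Theorem 2, finely chosen weights. They mark the limits of Theorem 1, but do not show that multistability is common at physiological parameters.

The analysis concerns one circulating spike and, like that of Roudi and Rouhani, does not add up the tails of earlier synaptic currents. Rings that carry several spikes, and synapses whose currents accumulate over cycles, are not covered.

## References

Bose A, Kopell N, Terman D (2000) Almost-synchronous solutions for mutually coupled excitatory neurons. Physica D 140:69–94.

Bressloff PC (2000) Traveling waves and pulses in a one-dimensional network of excitable integrate-and-fire neurons. J Math Biol 40:169–198.

Cain JW (2007) Criterion for stable reentry in a ring of cardiac tissue. J Math Biol 55:433–448.

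Cecconi A, Bin M, Marconi L, Sepulchre R (2026) Event-based analysis of neuromorphic feedback systems. arXiv:2611.13832.

Ermentrout B (1998) The analysis of synaptically generated traveling waves. J Comput Neurosci 5:191–208.

Hirsch MW, Smith HL (2005) Monotone maps: a review. J Difference Equ Appl 11:379–398.

Ito H, Glass L (1992) Theory of reentrant excitation in a ring of cardiac tissue. Physica D 56:84–106.

Katriel G (2004) Rotating waves in the Theta model for a ring of synaptically connected neurons. arXiv:nlin/0405029.

Laing CR, Krauskopf B (2025) Periodic solutions for a pair of delay-coupled excitable theta neurons. Proc R Soc A 481:20240897.

LaSalle JP (1976) The Stability of Dynamical Systems. SIAM, Philadelphia.

Marder E, Calabrese RL (1996) Principles of rhythmic motor pattern generation. Physiol Rev 76:687–717.

Roudi Y, Rouhani S (2002) Transitions in oscillatory dynamics of two connected neurons with excitatory synapses. arXiv:cond-mat/0203037.

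Wroblowski R, Sepulchre R (2026) Neuromorphic design of a rhythmic network. arXiv:2610.39762.
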